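\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{de}{Definition}
\newtheorem{pro}{Proposition}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof}\par}
\newcommand{\fin}{\begin{flushright}$\Box$\end{flushright}}

\begin{document}

\title{Integrable hierarchies of hydrodynamic type from flat bidifferential ideals of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lorenzoni and Magri attached a hierarchy of hydrodynamic type to each flat bidifferential ideal of rank one, and suggested that the same can be done in higher rank. We show that this fails generically on the given manifold, find the condition under which it holds, and prove it on a larger manifold for all flat ideals. A generic analytic ideal of rank $p$ in $n$ variables determines a canonical semi-Hamiltonian hierarchy with $np$ components.
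\end{abstract}

\section{Introduction}

This note deals with the construction of commuting systems of hydrodynamic type
\[
u_t=A(u)u_x ,
\]
and of common integrals $\int_{S^1}k(u)dx$, on the loop space $\hat\F$ of an $n$-dimensional manifold $\F$. Lorenzoni and Magri \cite{LM} obtained both from a torsionless $(1,1)$-tensor field $L$ and a flat bidifferential ideal of rank one, that is, from two functions $a,h$ with
\[
dd_La=0,\qquad dd_Lh=da\wedge dh .
\]
Their first flow is $u_t=(L-aE)u_x$, where $E$ is the identity. Their densities form the chain $k_0=h$, $dk_{l+1}=d_Lk_l+k_l\,da$. They expected the correspondence to extend to ideals of rank $p$, for which $h$ is a vector and the conformal factor $a$ is a $p\times p$ matrix.

The rank one hierarchies have since been studied from the Hamiltonian point of view \cite{Lo}, related to F-manifolds in the non-diagonalisable case \cite{LP,LPG}, and re-derived in \cite{MH1}. The case $a=\tr L$ was integrated in quadratures for gl-regular $L$ in \cite{BKM}. In all of this work the conformal factor is a scalar. Its matrix equation is a known integrable system of bidifferential calculus \cite{DMH,MH2}, but we know of no answer to the question raised in \cite{LM}.

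Our answer has three parts.
\begin{enumerate}
\item On $\hat\F$ the expected statement is false. For a generic ideal of rank $p\ge2$ only the translation conserves the chain $k_l$, or even a single component of it (Proposition \ref{fail}).
\item It is true, for arbitrary $L$, if the ideal is \emph{decomposable} (Proposition \ref{main}). This contains both the theorem of \cite{LM} and the principal hierarchy of a flat F-manifold. In general position the condition is also necessary (Proposition \ref{crit}).
\item It becomes true once fields are added. Every flat ideal, for every $L$, gives a hierarchy on the sum of $p$ copies of $T\F$ (Proposition \ref{bundle}). If $L$ has simple non-constant eigenvalues, a generic analytic ideal has a unique decomposable extension to $\F^p$. Its hierarchy is semi-Hamiltonian, and no decomposable extension has fewer than $np$ components (Proposition \ref{unfold}).
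\end{enumerate}
All statements are local.

\section{Flat ideals of higher rank and hydrodynamic type hierarchies}

Let $L$ be torsionless. We use the derivation $d_L$ of Fr\"olicher and Nijenhuis \cite{FN}, for which $d_Lf=L^*df$ and $dd_L=-d_Ld$. The torsion vanishes if and only if $d_L^2=0$ on functions, and then $d_L^2=0$ on all forms. Repeated Greek indices are summed from $1$ to $p$.

\begin{de}
A flat bidifferential ideal of rank $p$ is given by a column of functions $h=(h_\alpha)$, whose differentials generate it, and a $p\times p$ matrix of functions $a=(a_\alpha^\beta)$, with row index $\alpha$, such that
\begin{equation}\label{flat}
dd_Lh=da\wedge dh,\qquad dd_La=da\wedge da .
\end{equation}
\end{de}
These are the conditions written in \cite{LM} for the prolongations of a rank one ideal. We call a column $\kappa$ a \emph{solution} if $dd_L\kappa=da\wedge d\kappa$. The constants, $h$ and the columns of $a$ are solutions. The two recursions of \cite{LM} survive in the following form.

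\begin{pro}\label{chain}
Let $\kappa$ be a solution. The equation
\begin{equation}\label{succ}
d\kappa'=d_L\kappa+da\,\kappa
\end{equation}
defines, up to a constant, a new solution $\kappa'$. The recursions
\[
da_{j+1}=d_La_j-a_j\,da,\qquad d\kappa^{[j+1]}=d_L\kappa^{[j]}-a_j\,d\kappa ,
\]
with $a_0=a$ and $\kappa^{[0]}=\kappa$, can be continued indefinitely.
\end{pro}
\pf
The right side of (\ref{succ}) is closed, and
\[
dd_L\kappa'=-d_L(da\,\kappa)=(dd_La)\kappa+da\wedge d_L\kappa=da\wedge d\kappa' .
\]
Next assume that $dd_L\kappa^{[j]}=da_j\wedge d\kappa$ for all solutions, the columns of $a$ included. Then $a_{j+1}$ and $\kappa^{[j+1]}$ exist, and
\[
dd_L\kappa^{[j+1]}=d_L(a_j\,d\kappa)=(d_La_j-a_j\,da)\wedge d\kappa=da_{j+1}\wedge d\kappa .
\]
\fin

Let $\K$ be the vector space spanned by the chains $k_0=h$, $k_{l+1}=k_l'$, with all choices of the constants of integration. It is stable under (\ref{succ}) and contains the constants, hence also the columns of $a$. For $p=1$ it is the space of densities of \cite{LM}.

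Given a point $u_0$, let $\K_0\subset\K$ consist of the elements vanishing at $u_0$. For $\kappa\in\K_0$ let $R\kappa$ be the choice of $\kappa'$ lying in $\K_0$. Then $R$ is linear and
\begin{equation}\label{R}
d(R\kappa)=L^*d\kappa\quad\mbox{at }u_0 .
\end{equation}

For commuting tensor fields $A,B$ we use the tensor
\[
N_{A,B}(X,Y)=[AX,BY]-A[X,BY]-B[AX,Y]+AB[X,Y],
\]
which goes back to Nijenhuis (see \cite{BKM}). Thus $N_{L,L}$ is the torsion. The flows $Au_x$ and $Bu_x$ commute if and only if $AB=BA$ and $N_{A,B}(X,X)=0$ for all $X$ \cite{PSS}. A function $g$ is a conserved density of $Au_x$ if and only if $A^*dg$ is closed. We write $b^\beta=a_1^\beta$ for the first row of $a$.

\begin{de}
A flat ideal is decomposable if there are $(1,1)$-tensor fields $W_1=E,W_2,\dots,W_p$, commuting with each other and with $L$, such that:

{\rm(D1)} $da_\alpha^\beta=W_\alpha^*db^\beta$ and $dh_\alpha=W_\alpha^*dh_1$.

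{\rm(D2)} The flows $W_\alpha u_x$ commute, and each $A=W_\alpha$ satisfies
\begin{equation}\label{S}
N_{L,A}(X,Y)=\Gamma(X)AY-\Gamma(AX)Y,\qquad \Gamma(X)=db^\beta(X)W_\beta .
\end{equation}
\end{de}
Every ideal of rank one is decomposable. If $L$ is diagonal with simple spectrum, (D1) implies that each partial derivative of the $p\times(p+1)$ matrix $(a\,|\,h)$ has rank at most one. We shall see that (D2) is usually a consequence of (D1).

\begin{pro}\label{main}
For a decomposable flat ideal put
\[
M_{0,\alpha}=W_\alpha,\qquad M_{j+1,\alpha}=LM_{j,\alpha}-(a_j)_\alpha^\beta W_\beta .
\]
The flows $u_t=M_{j,\alpha}u_x$ commute pairwise. The functionals $\int_{S^1}\kappa_1dx$, $\kappa\in\K$, are integrals of all of them.
\end{pro}
\pf
The relations $d\kappa_\alpha=W_\alpha^*d\kappa_1$ hold for $h$ and for the constants. By (D1) they pass from $\kappa$ to $\kappa'$, so they hold on $\K$. Induction on $j$ now gives
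\[
M_{j,\alpha}^*d\kappa_1=d\kappa^{[j]}_\alpha ,
\]
which proves the second claim.

Taking for $\kappa$ the columns of $a$ we get $M_{j,\alpha}^*db^\beta=d(a_j)_\alpha^\beta$. Each step of the recursion is therefore of the form
\[
A\mapsto A'=LA-c^\beta W_\beta,\qquad dc^\beta=A^*db^\beta .
\]
All the operators involved commute. We show in the Appendix that $A'$ satisfies (\ref{S}) whenever $A$ does, and that
\begin{equation}\label{iden}
N_{A',B}(X,X)=LN_{A,B}(X,X)-c^\beta N_{W_\beta,B}(X,X)
\end{equation}
whenever $B$ satisfies (\ref{S}).

Hence all the $M_{j,\alpha}$ satisfy (\ref{S}). By (\ref{iden}) and induction on $j$, if such a $B$ defines a flow commuting with the flows $W_\beta u_x$, then this flow commutes with the whole family. Apply this first to $B=W_\gamma$ and then to $B=M_{l,\gamma}$.
\fin

For $p=1$ this is the main theorem of \cite{LM}. The step $A\mapsto A'$ is the action of $L-W_\beta u_x\,\partial_x^{-1}db^\beta$. Recursion operators of this shape are familiar in examples \cite{GZ}.

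We turn to the necessity of the condition. An operator is called gl-regular if it has a cyclic vector. Its commutant then consists of its polynomials.

\begin{pro}\label{crit}
Let a flat ideal be given such that the covectors $(L^*)^mdb^\beta$, $m\ge0$, span $T^*\F$ on a dense set.

{\rm(i)} Condition {\rm(D2)} follows from {\rm(D1)}.

{\rm(ii)} Suppose that at $u_0$ the $db^\beta$ are independent and that $db^2,\dots,db^p$ annihilate some cyclic vector of $L$. Then the ideal is decomposable near $u_0$ if and only if the densities $\kappa_1$, $\kappa\in\K$, are conserved near $u_0$ by one system $u_t=Bu_x$ with $B$ gl-regular and $BL=LB$.
\end{pro}
If $L(u_0)$ is gl-regular and $p\le n$, all the hypotheses hold near $u_0$ for generic values of the $db^\beta$ at $u_0$.

\medskip
\pf
Let $B$ commute with $L$ and conserve all the $\kappa_1$. We prove in the Appendix that
\begin{equation}\label{key}
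d\kappa_1\big(N_{L,B}(X,Y)\big)=db^\beta(X)\,d\kappa_\beta(BY)-db^\beta(BX)\,d\kappa_\beta(Y).
\end{equation}

(i) By (D1) we have $d\kappa_\alpha=W_\alpha^*d\kappa_1$ on $\K$, so (\ref{key}) applies to $B=W_\alpha$. It says that $d\kappa_1$ takes the same value on the two sides of (\ref{S}). Formula (\ref{A4}) below gives $d\kappa_1(N_{W_\alpha,W_\beta}(X,X))=0$. By (\ref{R}) the covectors $d\kappa_1$ span $T^*\F$ on a dense set, and (D2) follows.

(ii) If the ideal is decomposable, take $B=M_{1,1}+b^\beta(u_0)W_\beta$, which equals $L$ at $u_0$.

Conversely, let $B$ be given. The operators $B$ and $L$ generate the same algebra $\cal A$, which is the commutant of $L$. Expanding $N_{L,LB}=N_{L,BL}$ by (\ref{A3}) shows that the operator $N_X=N_{L,B}(X,\cdot)$ commutes with $L$. So $N_X\in\cal A$.

Choose a cyclic vector field $X_0$ annihilated by $db^2,\dots,db^p$, and put $X_m=B^mX_0$. By (\ref{key}) and induction,
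\[
db^\beta(X_m)\,d\kappa_\beta=U_m^*d\kappa_1,\qquad U_0=db^1(X_0)E,\quad U_{m+1}=U_mB-N_{X_m}.
\]
The tensors $U_m\in\cal A$ do not depend on $\kappa$. The $X_m$ span the tangent space and the $db^\beta$ are independent, so the rows $(db^\beta(X_m))_\beta$ span $\mathbb R^p$. Solving for $d\kappa_\alpha$ we find smooth $W_\alpha\in\cal A$ with $d\kappa_\alpha=W_\alpha^*d\kappa_1$ on $\K$, and we may take $W_1=E$. For $h$ and the columns of $a$ this is (D1). Part (i) gives (D2).
\fin

The case $L=0$ is already of interest. Let $u^\beta$ be flat coordinates of a flat F-manifold with unit $\partial_1$ and structure constants $\partial_\alpha\partial_\gamma F^\beta$. Put $a_\alpha^\beta=\partial_\alpha F^\beta$ and let $h$ be a column of $a$. Then (\ref{flat}) is associativity, and (D1) holds with $W_\alpha=\partial_\alpha\circ$. Since $db^\beta=du^\beta$, so does (D2). Up to signs, the flows $M_{j,\alpha}u_x$ form the principal hierarchy \cite{LPR}.

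We now drop every assumption on $L$ and on the ideal. Let ${\cal G}=T\F\oplus\dots\oplus T\F$, with points $(u,y^1,\dots,y^p)$. Let $D^\alpha$ be the derivation of degree zero, from forms on $\F$ to forms on $\cal G$, which commutes with $d$ and satisfies $D^\alpha f=df(y^\alpha)$. Put
\[
\tau=\frac1p\tr a,\qquad \omega=d(a-\tau1),\qquad \dot\kappa=D^\alpha\kappa_\alpha,\qquad \dot a^\beta=D^\alpha a_\alpha^\beta .
\]
In local coordinates define
\[
\bar L(X,Z^\beta)=\big(LX,\;LZ^\beta+(\partial_{y^\beta}L)X+\omega_\alpha^\beta(X)y^\alpha\big),\qquad
V_\alpha(X,Z^\beta)=(0,\delta_\alpha^\beta X),
\]
where $\partial_{y^\beta}L$ is the derivative of $L$ along the vector $y^\beta$. Thus $\bar L$ is the usual tangent lift of $L$ (see \cite{BDN}), twisted by $\omega$.

\begin{pro}\label{bundle}
For every flat ideal of rank $p$ the tensor $\bar L$ is torsionless, and
\[
\bar a=\begin{pmatrix}\tau&\dot a\\0&a\end{pmatrix},\qquad \bar h=\begin{pmatrix}\dot h\\h\end{pmatrix}
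\]
is a decomposable flat ideal on $\cal G$, with tensors $E,V_1,\dots,V_p$. Its hierarchy contains the system
\begin{align*}
u_t&=(L-\tau E)u_x,\\
y^\beta_t&=(L-\tau E)y^\beta_x+(\partial_{y^\beta}L)u_x+\omega_\alpha^\beta(u_x)y^\alpha-da_\alpha^\beta(y^\alpha)u_x ,
\end{align*}
and has the integrals $\int_{S^1}d\kappa_\alpha(y^\alpha)\,dx$, $\kappa\in\K$.
\end{pro}
\pf
For every form $\eta$ on $\F$,
\begin{equation}\label{lift}
d_{\bar L}\eta=d_L\eta,\qquad d_{\bar L}D^\beta\eta=D^\beta d_L\eta+\omega_\alpha^\beta\wedge D^\alpha\eta .
\end{equation}
Indeed, in each formula the difference of the two sides is a derivation which anticommutes with $d$ and vanishes on the coordinates $u^i$.

The trace of (\ref{flat}) gives $dd_L\tau=0$. Hence $d_L\omega=-da\wedge da=-\omega\wedge\omega$. Applying (\ref{lift}) twice,
\[
d_{\bar L}^2D^\beta f=(d_L\omega+\omega\wedge\omega)_\gamma^\beta\,D^\gamma f=0 ,
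\]
so $\bar L$ is torsionless.

Let $\kappa$ be a solution. Apply $D^\alpha$ to the $\alpha$-th component of (\ref{succ}) and sum. By (\ref{lift}),
\[
d(D^\alpha\kappa'_\alpha)=d_{\bar L}\dot\kappa+\dot\kappa\,d\tau+\kappa_\beta\,d\dot a^\beta .
\]
Applying $d$ shows that $(\dot\kappa,\kappa)$ is a solution for $\bar a$. The formula also shows that $\kappa\mapsto(\dot\kappa,\kappa)$ respects (\ref{succ}). The first column $(\tau,0)$ of $\bar a$ is a solution too, so the lifted ideal is flat.

The $V_\alpha$ commute with $\bar L$, and $V_\alpha V_\beta=0$. We have $V_\alpha^*d\dot\kappa=d\kappa_\alpha$ and $V_\alpha^*d\tau=0$, which is (D1). The $V_\alpha$ have constant coefficients, so their flows commute, and (\ref{A1}) gives
\[
N_{\bar L,V_\alpha}(X,Y)=-\omega_\alpha^\beta(X)V_\beta Y .
\]
This is (\ref{S}), since here $\Gamma=d\tau\,E+d\dot a^\beta V_\beta$. Proposition \ref{main} now applies. The displayed system is the flow of $\bar L-\tau E-\dot a^\beta V_\beta$.
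\fin

For $p=1$ we get the system of \cite{LM} together with its linearisation. In this construction the added fields obey linear equations. The next section gives, in the generic case, a hierarchy with $np$ distinct characteristic speeds.

\section{The diagonal case}

Suppose that $L$ has simple eigenvalues with nonvanishing differentials. We take them as coordinates, so that $L=\diag(q^1,\dots,q^n)$. Latin indices are not summed. Put
\[
{\bf a}=\begin{pmatrix}a&h\\0&0\end{pmatrix},\qquad A_i=\partial_ia,\qquad {\bf A}_i=\partial_i{\bf a}.
\]
The flatness conditions and the equation for solutions become
\begin{equation}\label{diag}
(q^j-q^i)\,\partial_j{\bf A}_i=[{\bf A}_i,{\bf A}_j],\qquad
(q^j-q^i)\,\partial_i\partial_j\kappa=A_i\partial_j\kappa-A_j\partial_i\kappa .
\end{equation}
As for the Schlesinger equations, the first system is compatible by the Jacobi identity. By Darboux's theorem \cite{Da} it has exactly one local solution with each ${\bf A}_i$ prescribed on the $i$-th coordinate axis through a point $q_0$. In particular the matrices $A_i(q_0)$ are arbitrary, and ``generic'' will refer to their values.

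\begin{de}
Let $\theta_{i1},\dots,\theta_{ip}$ be the eigenvalues of $A_i$. The ideal is nonresonant at $q_0$ if, for each $i$, no two of the numbers $0,\theta_{i1},\dots,\theta_{ip}$ differ by an integer at $q_0$.
\end{de}
This condition is open and dense.

\begin{pro}\label{fail}
Let $n\ge2$ and let the ideal be nonresonant at $q_0$. Let $c\ne0$ be a constant row which is not a common left eigenvector of the $A_i(q_0)$. If $u_t=Bu_x$ conserves all the densities $c\kappa$, $\kappa\in\K$, then near $q_0$ the tensor $B$ is a constant multiple of $E$.
\end{pro}
\pf
The hypotheses are open, so we may compute at $q_0$ and then let this point vary. The matrices $A_i$ and $1+A_i$ are invertible. Fix $i$ and a column $\xi$. Applying a Lagrange polynomial in $R$ to $(a-a(q_0))A_i(q_0)^{-1}\xi$, we get from (\ref{R}) an element $\kappa\in\K_0$ with $d\kappa=\xi\,dq^i$ at $q_0$.

Let $\pi(z)=\prod_j(z-q_0^j)$ and $\eta=\pi(R)\kappa$. At $q_0$ we have $d\eta=0$, and the mixed second derivatives of $\eta$ vanish by (\ref{diag}). For each $j$ write $\eta=(R-q_0^j)\zeta$, with $\zeta=\prod_{m\ne j}(R-q_0^m)\kappa$. Then $\partial_j\eta=(q^j-q_0^j)\partial_j\zeta+A_j\zeta$, and therefore at $q_0$
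\[
\partial_j^2\eta=\pi'(q_0^j)(1+A_j)\partial_j\kappa .
\]
For suitable $\xi$, the density $c\eta$ thus has a critical point whose Hessian is a nonzero multiple of $(dq^i)^2$. Since $B^*d(c\eta)$ is closed, $dq^i\wedge B^*dq^i=0$. Hence $B=\diag(v^1,\dots,v^n)$.

A conserved density $g$ now satisfies
\[
(v^i-v^j)\partial_i\partial_jg+\partial_jv^i\,\partial_ig-\partial_iv^j\,\partial_jg=0,\qquad i\ne j.
\]
Take $g=c\kappa$ and use (\ref{diag}). Since $\xi$ is arbitrary,
\[
\frac{v^i-v^j}{q^i-q^j}\,cA_j+(\partial_jv^i)\,c=0 .
\]
For some $j$ the rows $cA_j$ and $c$ are independent, so all the $v^i$ equal $v^j$. The same equation then shows that their common value is constant.
\fin

For $p\ge2$ generic matrices $A_i$ have no common left eigenvector, and the conclusion holds for every $c\ne0$. An explicit real example, for any $n\ge2$, is
\[
a=\tr L\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
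h=\frac12\begin{pmatrix}\tr L^2\\(\tr L)^2\end{pmatrix}.
\]
Here (\ref{flat}) follows from $dd_L\tr L=dd_Lh_1=0$ and $dd_Lh_2=d\tr L\wedge dh_1$. The $A_i$ have eigenvalues $\pm\sqrt{-1}$ and no real eigenvector.

The obstruction is the rank of $A_i$. We remove it by splitting the eigenvalue $q^i$ into $p$ independent ones, each carrying a matrix of rank one. On $\F^p$ we use coordinates $q^I$, with $I=(i,r)$ and $1\le r\le p$, and the tensor $\tilde L=\diag(q^I)$. We identify $\F$ with the diagonal $q^{i1}=\dots=q^{ip}$, which is invariant under $\tilde L$.

After a constant linear change of the generators $h_\alpha$, we may assume that all eigenvectors of the $A_i(q_0)$ have nonzero first component.

\begin{pro}\label{unfold}
Let $(a,h)$ be a holomorphic flat ideal of rank $p$, nonresonant at $q_0$. Then, near $q_0$:

{\rm(i)} It is the restriction of a holomorphic decomposable flat ideal $(\tilde a,\tilde h)$ of rank $p$ on $(\F^p,\tilde L)$.

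{\rm(ii)} This extension is unique up to permutations of $q^{i1},\dots,q^{ip}$ for each $i$.

{\rm(iii)} The linear span of its hierarchy contains semi-Hamiltonian systems with $np$ distinct speeds. Every $\kappa_1$, $\kappa\in\K$, is the restriction of a conserved density of the hierarchy.

{\rm(iv)} If $\F$ is an invariant submanifold of any $(\F',L')$, with $L'$ restricting to $L$, and $(a,h)$ is the restriction of a decomposable flat ideal on $\F'$, then $\dim\F'\ge np$.
\end{pro}
\pf
We prove (i) in three steps. Call a matrix of size $p+1$ affine if its last row is $(0,\dots,0,1)$.

\emph{Diagonalisation on an axis.} On the $i$-th axis of $\F$, with $z=q^i$, write
\[
{\bf A}_i=S\Theta S^{-1},\qquad \Theta=\diag(\theta_{i1}(z),\dots,\theta_{ip}(z),0),
\]
with $S(z)$ holomorphic and affine. We look for a solution of
\begin{equation}\label{chi}
(\lambda-z)\partial_z\chi_i={\bf A}_i\chi_i-\chi_i\Theta
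\end{equation}
of the form $\chi_i=S\sum_{m\ge0}\xi_m(z)(\lambda-z)^m$, with $\xi_0=1$. The coefficients must satisfy
\[
m\xi_m+[\Theta,\xi_m]=\partial_z\xi_{m-1}+S^{-1}(\partial_zS)\,\xi_{m-1}.
\]
By nonresonance, on a small disc the operator on the left has an inverse of norm at most $C/m$ for all $m\ge1$. The resulting $\xi_m$, $m\ge1$, have zero last row.

Let $\varrho(z)\le1$ be the distance to the boundary of the disc. By Cauchy's inequality, $|g|\le\varrho^{-(m-1)}$ implies $|\partial_zg|\le em\,\varrho^{-m}$. Induction then gives
\[
|\xi_m|\le(K/\varrho)^m,\qquad K=C\big(e+\sup|S^{-1}\partial_zS|\big).
\]
So $\chi_i(z,\lambda)$ is holomorphic, affine and invertible near $z=\lambda=q_0^i$. Put $\chi_i^0(\lambda)=\chi_i(q_0^i,\lambda)$.

\emph{Factorisation.} Choose small disjoint discs $\Delta_i$ centred at the points $q_0^i$. For $q\in\F^p$ near $q_0$ and $\lambda\in\partial\Delta_i$ define
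\[
G=\chi_i^0\,\Sigma_i\,(\chi_i^0)^{-1},\qquad
\Sigma_i=\diag(\sigma_{i1},\dots,\sigma_{ip},1),\qquad
\sigma_{ir}=\exp\int_{q_0^i}^{q^{ir}}\frac{\theta_{ir}(z)\,dz}{\lambda-z}.
\]
This matrix is affine, and $G=1$ at $q_0$.

Consider the Banach algebra of H\"older matrix functions on the circles with zero last row. By the Plemelj--Privalov theorem it is the direct sum of two closed subalgebras. These consist of the functions $f_+$ holomorphic in the discs, and of the functions $f_-$ holomorphic outside and vanishing at infinity. Apply the inverse function theorem to $(f_+,f_-)\mapsto(1+f_+)^{-1}(1+f_-)-1$. We obtain
\[
\Psi=\Phi\,G ,
\]
where $\Phi$ is holomorphic and invertible in the discs, $\Psi$ is so outside, and $\Psi(\infty)=1$. Both factors are affine and holomorphic in $q$. By Liouville's theorem such a factorisation is unique.

Let $I=(i,r)$ and $\Phi_i=\Phi\chi_i^0$, and let $E_r$ be the $r$-th diagonal matrix unit. On $\partial\Delta_i$,
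\[
\partial_I\Psi\,\Psi^{-1}=\partial_I\Phi\,\Phi^{-1}+\frac{\theta_I(q^I)}{\lambda-q^I}\,\Phi_iE_r\Phi_i^{-1}.
\]
On the other circles the last term is absent. The left side is therefore rational in $\lambda$, with a single simple pole and a zero at infinity:
\begin{equation}\label{lax}
\partial_I\Psi=\frac{\tilde{\bf A}_I}{\lambda-q^I}\Psi,\qquad
\tilde{\bf A}_I=\theta_I(q^I)\,\Phi_iE_r\Phi_i^{-1}\Big|_{\lambda=q^I}.
\end{equation}
Define $\tilde{\bf a}$ by $\Psi=1+(\tilde{\bf a}-{\bf a}(q_0))/\lambda+O(\lambda^{-2})$. Its last row is zero, and $\partial_I\tilde{\bf a}=\tilde{\bf A}_I$. Cross-differentiation of (\ref{lax}) gives the first equation (\ref{diag}) on $\F^p$. So $\tilde{\bf a}$ defines a flat ideal $(\tilde a,\tilde h)$.

Each $\tilde{\bf A}_I$ has rank one. At $q_0$ its image is the $r$-th eigenline of $A_i$, so nearby the image is spanned by a holomorphic column $w^I$ with $w^I_1=1$. The tensors $W_\alpha=\diag(w^I_\alpha)$ satisfy (D1). The rows $\phi_I=\partial_I\tilde b$ are nonzero, and $\tilde L$ has simple spectrum on a dense set. Proposition \ref{crit}(i) therefore gives (D2).

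\emph{Restriction.} On the $i$-th axis of $\F$, let $\Psi_i$ solve $(\lambda-z)\partial_z\Psi_i={\bf A}_i\Psi_i$ with $\Psi_i=1$ at $z=q_0^i$. It is holomorphic and invertible outside $\Delta_i$, and equals $1$ at infinity.

By (\ref{chi}), the matrix $\chi_i\Sigma_i(\chi_i^0)^{-1}$ solves the same initial value problem. Hence $\Psi_i=\chi_i(\chi_i^0)^{-1}G$ on $\partial\Delta_i$, while $G=1$ on the other circles. By uniqueness of the factorisation, $\Psi=\Psi_i$ on this axis, and so $\tilde{\bf a}={\bf a}$ there. Now $\tilde{\bf a}|_\F$ and $\bf a$ solve (\ref{diag}) and agree on all the axes. They coincide, which proves (i).

\medskip
(ii) In any decomposable extension the $W_\alpha$ are diagonal, because they commute with $\tilde L$. So each $\tilde{\bf A}_I$ has rank at most one. On $\F$ the matrices $\tilde{\bf A}_{i1},\dots,\tilde{\bf A}_{ip}$ commute by (\ref{diag}). Their sum is ${\bf A}_i$, which has simple spectrum and rank $p$. After renumbering, $\tilde{\bf A}_{ir}(q_0)=\theta_{ir}E_r$ in an eigenbasis of ${\bf A}_i(q_0)$.

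Suppose that two extensions numbered in this way differ. Let $\delta$ be the lowest nonzero homogeneous term of their difference, in the variables $x^I=q^I-q_0^I$. Its degree $m$ is at least $2$, and it vanishes on $\F$. The terms of degree $m-2$ in (\ref{diag}) give $\partial_{ir}\partial_{js}\delta=0$ for $i\ne j$. So $\delta$ is a sum of polynomials in the separate groups $x^{i1},\dots,x^{ip}$, each vanishing when its variables are equal. Take one summand, work in the corresponding eigenbasis, and drop the index $i$.

For $s,t\ne r$, the minor of $\tilde{\bf A}_r$ with rows $r,s$ and columns $r,t$ vanishes. In degree $m-1$ this gives $\theta_r\partial_r\delta_{st}=0$. Thus the entry $\delta_{st}$ depends only on $x^s$ and $x^t$, the index $p+1$ carrying no variable. An entry depending on at most one variable is zero. For the remaining entries, the terms of degree $m-1$ in (\ref{diag}) give
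\[
(x^t-x^s)\,\partial_s\partial_t\delta_{st}=\theta_s\,\partial_t\delta_{st}+\theta_t\,\partial_s\delta_{st}.
\]
If $\delta_{st}\ne0$, let $\nu\ge1$ be its order of vanishing along $x^s=x^t$. The coefficient of $(x^s-x^t)^{\nu-1}$ yields $\theta_t-\theta_s=\nu-1$, contrary to nonresonance. Hence $\delta=0$, a contradiction.

\medskip
(iii) Restriction to $\F$ commutes with (\ref{succ}), so the claim on densities follows from Proposition \ref{main}. At $q_0$ the pairs $(q^I,w^I)$ are distinct. Therefore a generic constant combination of $M_{1,1}$ and the $W_\alpha$ has distinct speeds $v^I$.

Where the $q^I$ are distinct, (\ref{S}) gives
\[
\partial_Jv^I=\gamma_{IJ}(v^J-v^I),\qquad \gamma_{IJ}=\frac{\phi_Jw^I}{q^I-q^J},
\]
and the same equation holds for $w^I$. The first row of (\ref{diag}) gives $\partial_K\phi_J=\gamma_{JK}\phi_J+\gamma_{KJ}\phi_K$. Differentiating $\gamma_{IJ}$ we find, for distinct $I,J,K$,
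\begin{equation}\label{gam}
\partial_K\gamma_{IJ}=\gamma_{IJ}\gamma_{JK}+\gamma_{IK}\gamma_{KJ}-\gamma_{IJ}\gamma_{IK}.
\end{equation}
The right side is symmetric in $J$ and $K$, which is the semi-Hamiltonian condition \cite{Ts}. It extends by continuity, since $\gamma_{IJ}=\partial_Jv^I/(v^J-v^I)$ is regular at $q_0$.

\medskip
(iv) At $q_0$, condition (D1) on $\F'$ gives
\[
db^\beta\big((L')^mW_\alpha\partial_i\big)=(q_0^i)^m(A_i)_\alpha^\beta .
\]
A relation $\sum_i\xi_i^\alpha W_\alpha\partial_i=0$ would imply $\sum_i(q_0^i)^m\xi_iA_i=0$ for all $m$. The $q_0^i$ are distinct and the $A_i$ are invertible, so all $\xi_i=0$. The $np$ vectors $W_\alpha\partial_i$ are therefore independent.
\fin

If the data and the $\theta_{ir}$ are real, the extension is real by (ii). The systems in (iii) are then strictly hyperbolic, and Tsarev's generalised hodograph method \cite{Ts} applies to them. For $p=1$ we have $\F^p=\F$ and recover the hierarchy of \cite{LM}.

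For $p\ge2$ and $n\ge3$ these systems generically belong to no rank one hierarchy. In rank one $\gamma_{IJ}$ depends on $q^I$ and $q^J$ only. Here, take $I,J,K$ in three different groups. The $A_i(q_0)$ can be chosen so that $\gamma_{IK}=0$ and $\gamma_{IJ}\gamma_{JK}\ne0$ at $q_0$. So (\ref{gam}) is nonzero for generic data.

We close with the links to earlier work. The diagonal decomposable conformal factors with $p=2$ and $\tr a=0$ correspond to the hydrodynamic reductions of the second heavenly equation found by Ferapontov and Khusnutdinova \cite[Example 2]{FK}. The factorisation step is the dressing method of Zakharov and Shabat \cite{ZS}. The idea of enlarging the base of a flat connection comes from the unfolding theorems of Malgrange and of Hertling and Manin \cite{HM}. Regularity at coalescing eigenvalues is studied for isomonodromic deformations in \cite{CDG}. We do not know whether Proposition \ref{unfold} extends to non-diagonalisable $L$ or to non-analytic data. Those cases are covered by Proposition \ref{bundle}.

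\section{Appendix}

We prove the identities used in Section 2. For commuting $A,B$ one has, in coordinates,
\begin{equation}\label{A1}
N_{A,B}(X,Y)=(\partial_{AX}B)Y-A(\partial_XB)Y-(\partial_{BY}A)X+B(\partial_YA)X .
\end{equation}
In particular $N_{A,B}(X,Y)=-N_{B,A}(Y,X)$. For pairwise commuting $A,B,C$ and functions $f,g$, the Leibniz rule gives
\begin{align}
N_{A,fB}(X,Y)&=fN_{A,B}(X,Y)+df(AX)BY-df(X)ABY,\label{A2}\\
N_{A,BC}(X,Y)&=N_{A,B}(X,CY)+BN_{A,C}(X,Y),\label{A3}\\
dg\big(N_{A,B}(X,Y)\big)&=d(A^*dg)(X,BY)+d(B^*dg)(AX,Y)\notag\\
&\quad-d\big((AB)^*dg\big)(X,Y).\label{A4}
\end{align}

\emph{Stability of (\ref{S}).} Let $A$ and the $W_\beta$ satisfy (\ref{S}). Put $C=c^\beta W_\beta$, where $dc^\beta=A^*db^\beta$, so that $dc^\beta(X)W_\beta=\Gamma(AX)$. By (\ref{A3}) with $N_{L,L}=0$, and by (\ref{A2}),
\begin{align*}
N_{L,LA}(X,Y)&=\Gamma(X)LAY-\Gamma(AX)LY,\\
N_{L,C}(X,Y)&=\Gamma(X)CY-\Gamma(CX)Y+\Gamma(LAX)Y-\Gamma(AX)LY .
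\end{align*}
The difference of these two lines is (\ref{S}) for $A'=LA-C$.

\emph{Proof of (\ref{iden}).} Let $B$ satisfy (\ref{S}). Using (\ref{A3}) and (\ref{A2}) in the first argument,
\begin{align*}
N_{LA,B}(X,X)&=LN_{A,B}(X,X)+N_{L,B}(AX,X)\\
&=LN_{A,B}(X,X)+\Gamma(AX)BX-\Gamma(ABX)X,\\
N_{C,B}(X,X)&=c^\beta N_{W_\beta,B}(X,X)+\Gamma(AX)BX-\Gamma(ABX)X .
\end{align*}
Subtraction gives (\ref{iden}).

\emph{Proof of (\ref{key}).} The forms $B^*d\kappa_1$ and $B^*db^\beta$ are closed, and so is
\[
B^*d\kappa_1'=(LB)^*d\kappa_1+\kappa_\beta\,B^*db^\beta .
\]
Hence $d((LB)^*d\kappa_1)=B^*db^\beta\wedge d\kappa_\beta$. Also $d(L^*d\kappa_1)=db^\beta\wedge d\kappa_\beta$, because $\kappa$ is a solution. Insert these in (\ref{A4}) with $A=L$ and $g=\kappa_1$. The two terms $db^\beta(BY)\,d\kappa_\beta(X)$ cancel, and (\ref{key}) remains.

\begin{thebibliography}{99}
\bibitem{BKM} A. Bolsinov, A. Konyaev, V. Matveev, Nijenhuis geometry IV: conservation laws, symmetries and integration of certain non-diagonalisable systems of hydrodynamic type in quadratures, Nonlinearity 37 (2024), 105003.
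\bibitem{BDN} H. Bursztyn, T. Drummond, C. Netto, Dirac structures and Nijenhuis operators, arXiv:2109.06330.
\bibitem{CDG} G. Cotti, B. Dubrovin, D. Guzzetti, Isomonodromy deformations at an irregular singularity with coalescing eigenvalues, arXiv:1706.04808.
\bibitem{Da} G. Darboux, Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes, 2nd ed., Paris, 1910, Livre III, Ch. I.
\bibitem{DMH} A. Dimakis, F. M\"uller-Hoissen, Bi-differential calculi and integrable models, J. Phys. A 33 (2000), 957--974.
\bibitem{FK} E. Ferapontov, K. Khusnutdinova, Hydrodynamic reductions of multi-dimensional dispersionless PDEs: the test for integrability, arXiv:nlin/0312015.
\bibitem{FN} A. Fr\"olicher, A. Nijenhuis, Theory of vector-valued differential forms I, Indag. Math. 18 (1956), 338--359.
\bibitem{GZ} M. G\"urses, K. Zheltukhin, Recursion operators of some equations of hydrodynamic type, arXiv:nlin/0007040.
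\bibitem{HM} C. Hertling, Yu. Manin, Unfoldings of meromorphic connections and a construction of Frobenius manifolds, arXiv:math/0207089.
\bibitem{Lo} P. Lorenzoni, Flat bidifferential ideals and semihamiltonian PDEs, arXiv:nlin/0604053.
\bibitem{LM} P. Lorenzoni, F. Magri, A cohomological construction of integrable hierarchies of hydrodynamic type, Int. Math. Res. Not. (2005); arXiv:nlin/0504064.
\bibitem{LPR} P. Lorenzoni, M. Pedroni, A. Raimondo, F-manifolds and integrable systems of hydrodynamic type, Arch. Math. (Brno) 47 (2011), 163--180.
\bibitem{LP} P. Lorenzoni, S. Perletti, Integrable hierarchies, Fr\"olicher--Nijenhuis bicomplexes and Lauricella bi-flat F-manifolds, Nonlinearity 36 (2023), 6925--6990.
\bibitem{LPG} P. Lorenzoni, S. Perletti, K. van Gemst, Integrable hierarchies and F-manifolds with compatible connection, arXiv:2408.02585.
\bibitem{MH1} F. M\"uller-Hoissen, On the Lorenzoni--Magri hierarchy of hydrodynamic type, arXiv:2404.10562.
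\bibitem{MH2} F. M\"uller-Hoissen, Fr\"olicher--Nijenhuis geometry and integrable matrix PDE systems, arXiv:2409.01328.
\bibitem{PSS} M. Pavlov, R. Sharipov, S. Svinolupov, Invariant integrability criterion for equations of hydrodynamic type, Funct. Anal. Appl. 30 (1996), 15--22.
\bibitem{Ts} S. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. 37 (1991), 397--419.
\bibitem{ZS} V. Zakharov, A. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, Funct. Anal. Appl. 13 (1979), 166--174.
\end{thebibliography}

\end{document}
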